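# Hopf bands, real Schur roots, and uniqueness of positive factorizations for tree-like plumbings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S\subset S^3$ be a plumbing of positive Hopf bands along a tree, with monodromy $\varphi$. We prove that all factorizations of $\varphi$ into positive Dehn twists are Hurwitz equivalent. The curves occurring in them are exactly the Lagrangian slice curves on $S$, and they are in explicit bijection with the real Schur roots of the tree. Every Hopf band in $S$ is one of these curves, so it is determined up to isotopy by its homology class. We classify the Hopf bands for all Dynkin and affine trees and answer questions of Misev and Dehornoy.

## 1. Introduction

Let $T$ be a finite plane tree with $n\ge2$ vertices, and let $S=S_T\subset S^3$ be the corresponding plumbing of positive Hopf bands, with cores $v_1,\dots,v_n$. Let $I\sqcup J$ be the bipartition of the vertices, with $I$ numbered first. Then $S$ is a fibre surface with monodromy
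$$\varphi=t_1\cdots t_n .$$
Here $t_c$ is the right-handed Dehn twist along $c$, and $t_k=t_{v_k}$. Other orders of the twists give conjugate maps.

A *curve* is a simple closed curve in $S$ that is not null-homotopic, taken up to isotopy in $S$. We identify a *Hopf band* in $S$ with its core, an unknotted curve of surface framing $-1$. A *positive factorization* of $\varphi$ is a sequence of curves with $\varphi=t_{w_1}\cdots t_{w_m}$ in the mapping class group of $S$ relative to its boundary. A *Hurwitz move* replaces two consecutive terms $(w,w')$ by $(t_w(w'),w)$. A tree that is neither Dynkin nor affine is called *hyperbolic*.

### Previous results

Misev [M1, M2] studied how far the plumbing structure of a fibre surface is from being unique. He proved the following.

- The surface $S$ has finitely many deplumbing arcs if and only if $T$ is Dynkin [M1].
- The set of homology classes of Hopf bands is finite if and only if $T$ is Dynkin, and it is then the root system [M2].
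- This set has finitely many monodromy orbits for $\tilde D_4$. It has infinitely many if $T$ is hyperbolic and $\partial S$ is a knot [M2].

The paper [M2] poses two questions. Are there finitely many orbits for every affine tree? Can every Hopf band be obtained from some $v_k$ by successively applying monodromies of subtrees? The second question is due to Dehornoy.

Hurwitz transitivity is known for reflection factorizations of Coxeter elements (Deligne [De], Igusa–Schiffler [IS]) and for exceptional sequences of quiver representations (Crawley-Boevey [CB]). These results do not control factorizations in the mapping class group, where the factors may be twists along arbitrary curves. There, classification results exist for certain planar surfaces and in genus one; see for example [PV, Or]. In general uniqueness fails [Au], and the length of a factorization can be unbounded [BV].

### New results

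Let $Q$ be the quiver obtained by orienting every edge of $T$ from $I$ to $J$. A complex representation $M$ of $Q$ is *exceptional* if $\operatorname{End}M=\mathbb C$ and $\operatorname{Ext}^1(M,M)=0$. Its dimension vector is then a *real Schur root*.

Orient the $v_k$ as in Section 2. For $d\in\mathbb Z^n$, take $|d_k|$ parallel copies of $\operatorname{sign}(d_k)v_k$ for each $k$, and resolve all crossings according to the orientations. Call the resulting multicurve $c(d)$.

**Theorem A.** *For a curve $c\subset S$ the following are equivalent.*

*(a) $c=c(d)$ for a real Schur root $d$ of $Q$.*

*(b) $c$ is a vanishing cycle: it occurs in a factorization Hurwitz equivalent to $(v_1,\dots,v_n)$.*

*(c) $t_c^{-1}\varphi$ is a product of positive Dehn twists.*

*(d) The open book $(S,t_c^{-1}\varphi)$ supports a strongly symplectically fillable contact structure.*

*(e) $[c]\neq0$, and a Legendrian realization of $c$ bounds a Lagrangian disc in the standard $4$-ball.*

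*Moreover, $c(d)$ is connected for every real Schur root $d$. Thus these curves are in bijection with the real Schur roots.*

Let $W$ be the Coxeter group of $T$, let $\gamma=s_1\cdots s_n$, and write $s_a$ for the reflection in a real root $a$.

**Theorem B.** *Any two positive factorizations of $\varphi$ are Hurwitz equivalent. More precisely, $(w_k)\mapsto(s_{[w_k]})$ is a Hurwitz-equivariant bijection from the positive factorizations of $\varphi$ to the factorizations of $\gamma$ into $n$ reflections.*

In particular, any two presentations of $S$ as an iterated Hopf plumbing are related by Hurwitz moves. Also, $(S,\varphi)$ bounds exactly one relatively minimal Lefschetz fibration over the disc, up to isomorphism. For Dynkin $T$ with Coxeter number $h$, the map $\varphi$ is the monodromy of a simple plane curve singularity. By Theorem B and [De], it has exactly $n!\,h^n/|W|$ positive factorizations.

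**Theorem C.** *Every Hopf band in $S$ is $c(d)$ for a real Schur root $d$. In particular, homologous Hopf bands are isotopic in $S$.*

1. *If $T$ is Dynkin or affine, the Hopf bands are exactly the curves $c(d)$ with $d$ a real Schur root.*
2. *If $T$ is affine, there are infinitely many Hopf bands. As unoriented curves they form exactly $2n-2$ monodromy orbits.*
3. *If $T$ is hyperbolic, the homology classes of Hopf bands form infinitely many monodromy orbits.*

Part 2 answers Misev's question, and part 3 removes his hypothesis that $\partial S$ is a knot.

Dehornoy's question has two readings. If the monodromy of a subtree may be applied to any curve of $S$, the answer is yes: by Theorems A and C, the twists $t_k^{\pm1}$ suffice. In the stricter reading, the monodromy of $S_{T'}$ is applied only to curves lying in $S_{T'}$, which guarantees that each step produces a Hopf band. Then the answer is no, by part 1 of the next theorem.

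**Theorem D.** *Let $T$ be the star with five leaves, and write the central coordinate first.*

1. *The curve $c(12;2,3,8,8,8)$ is a Hopf band, and no curve in its monodromy orbit lies in the surface of a proper subtree.*
2. *The vector $(11;8,8,8,8,3)$ is a real Schur root whose curve is knotted.*

By part 2, Theorem C(1) does not extend to all trees. For a hyperbolic tree, the Hopf bands are the unknotted members of the list in Theorem A. We do not give a closed formula for that subset.

The proof has two main steps. An elementary argument shows that a curve with $t_c^{-1}\varphi$ right-veering is determined by its homology class (Section 3). A Lagrangian disc bounded by $c$ is then shown to be an exceptional object of a Fukaya–Seidel category, which identifies this class (Section 4). The relation between thimbles and exceptional objects is due to Kontsevich and Seidel [Se]. A different model for real Schur roots, by paths on an auxiliary surface, was proposed by Lee and Lee [LL].

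## 2. Conventions and tools

### The surface

For each edge of $T$ take a square with small neighbourhoods of its corners removed. For $i\in I$, glue the squares of the edges at $i$ in their cyclic order, east side to west side. This gives a horizontal annulus with core $v_i$, oriented east. For $j\in J$, glue north sides to south sides in the same way. This gives a vertical annulus with core $v_j$, oriented north. The result is $S$. The sides of the squares are disjoint properly embedded arcs that cut $S$ into discs.

Deleting a leaf of $T$ deplumbs a positive Hopf band. Hence $(S,\varphi)$ supports the standard contact structure on $S^3$. For every subtree $T'$, the fibre surface $S_{T'}$ is a subsurface of $S$.

Identify $H_1(S;\mathbb Z)$ with $\mathbb Z^n$ using $e_k=[v_k]$. Put $E(a,b)=-\operatorname{lk}(a^+,b)$, where $a^+$ is the positive normal push-off. Then
$$E(a,b)=\sum_k a_kb_k-\sum_{i\to j}a_ib_j$$
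is the Euler form of $Q$, and it is unimodular. Twists and reflections act by
$$t_a(x)=x-\big(E(a,x)-E(x,a)\big)a,\qquad s_a(x)=x-\big(E(a,x)+E(x,a)\big)a. \tag{1}$$
Maps are composed from right to left.

Call $(a_1,\dots,a_r)$ *triangular* if $E(a_k,a_k)=1$ and $E(a_l,a_k)=0$ for $l>k$. We recall a classical identity.

**Lemma 1.** *For a triangular sequence, $t_{a_1}\cdots t_{a_r}=-s_{a_1}\cdots s_{a_r}$ on its span. If $r=n$, then $s_{a_1}\cdots s_{a_n}=\gamma$. In particular $\varphi_*=-\gamma$.*

*Proof.* For $\epsilon=\pm1$ put $R_k(x)=x-(E(a_k,x)-\epsilon E(x,a_k))a_k$ and $R=R_1\cdots R_r$. Let $x'=R_{k+1}\cdots R_rx$. Triangularity gives
$$E(a_k,Rx)=E(a_k,R_kx')=\epsilon E(x',a_k)=\epsilon E(x,a_k).$$
So $E(y,Rx)=\epsilon E(x,y)$ for all $x,y$ in the span. Since $E$ is nondegenerate on the span, this equation determines $R$ there. ∎

### Quoted results

**(T1)** Products of positive Dehn twists are right-veering. So is the monodromy of every open book supporting a tight contact structure [HKM]. Strongly fillable contact structures are tight [El].

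**(T2)** A sequence $(w_1,\dots,w_m)$ of homologically nontrivial curves defines a Lefschetz fibration over the disc with fibre $S$. Its total space is a Stein filling of the contact structure supported by $(S,t_{w_1}\cdots t_{w_m})$; see [LP, AO, Et]. The thimbles are disjoint discs. Their boundaries are copies of $w_1,\dots,w_m$ on nearby pages, in this order along the positive normal. Every Stein filling of $S^3$ is diffeomorphic to $B^4$ [El].

**(T3)** If $c$ is realized as a Legendrian knot on a page, its contact framing is the page framing, and contact $(+1)$-surgery on it is supported by $(S,t_c^{-1}\varphi)$ [Et]. Contact $(+1)$-surgery on a Legendrian knot in the standard $S^3$ is strongly fillable if and only if the knot bounds a Lagrangian disc in $B^4$ [CET, Theorem 1.1].

**(T4)** An exceptional representation is determined by its dimension vector. A real Schur root is a real root, and its reflection occurs in a factorization of $\gamma$ into $n$ reflections [CB, IS]. All such factorizations are Hurwitz equivalent, and $\gamma$ is not a product of fewer than $n$ reflections [IS].

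The facts needed from Floer theory are stated in Section 4.

## 3. Homology determines the curve

**Proposition 2.** *Let $c$ be an oriented curve such that $t_c^{-1}\varphi$ is right-veering, and let $d=[c]$. Then $d\ne0$ and $c=c(d)$.*

*Proof.* Compactify the universal cover $\tilde S$ to a closed disc. Fix a point $x$ lying over $\partial S$. Order the other points of the boundary circle from left to right as seen from $x$, that is, clockwise. Every mapping class acts on these points, preserving their order, through its lift fixing $x$. If $f$ is right-veering and $y$ is the other endpoint of a lifted embedded arc starting at $x$, then $f(y)\ge y$.

**Step 1: the action of a twist.** Let $t$ be the product of the positive twists along the components of a multicurve. Let $\ell_1,\dots,\ell_k$ be the lifted components that separate $x$ from a point $y$ over $\partial S$, listed starting from $x$. They cut off nested intervals $U_1\supset\dots\supset U_k$ containing $y$. By the definition of a right-handed twist,
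$$t(y)=g_1\cdots g_k(y),$$
where $g_r$ is the generator of the stabilizer of $\ell_r$ that moves the points of $U_r$ to the right. Each $g_r$ preserves $U_r$ and its order. Therefore
$$t(y)\in U_1,\qquad t(y)\ge g_r(y)\quad\text{for every }r. \tag{2}$$

**Step 2: there are no U-turns.** Put $c$ in minimal position with respect to the sides of the squares. A lift $\tilde c$ then follows a path without backtracking in the tree dual to the lifted sides. Call a lift of a horizontal or vertical annulus a *strip*. We claim that whenever $\tilde c$ enters a strip through one of its two long edges, it leaves through the other.

Suppose not. Rotate all squares by a common multiple of $\pi/2$, so that $\tilde c$ enters and leaves a horizontal strip $A$ through its lower edge. The rotation may exchange the roles of $I$ and $J$. So $\varphi$ is now $t_{\rm h}t_{\rm v}$ or $t_{\rm v}t_{\rm h}$, where $t_{\rm h}$ and $t_{\rm v}$ are the horizontal and vertical multitwists.

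After reversing $c$ if necessary, $\tilde c$ enters $A$ through the south side $\sigma$ of one square and leaves through the south side $\sigma'$ of a square further east. Take $x$ to be the east endpoint of $\sigma$, and $y$ its west endpoint. Let $K$ be the interval cut off from $x$ by the core of $A$. Let $K'$ be the closed interval cut off from $x$ by $\sigma'$.

Going clockwise from $x$, we pass the western part of the lower edge of $A$, then the upper edge, then the eastern part of the lower edge. Thus every point of $K$ lies to the left of every point of $K'$.

*We have $\varphi(y)\in K$.* The arc $\sigma$ meets no lifted horizontal core, so $t_{\rm h}(y)=y$. It meets exactly one lifted vertical core, and $t_{\rm v}(y)$ is the translate of $y$ by one period northwards along that core. The corresponding translate of $\sigma$ lies north of the core of $A$, so $t_{\rm v}(y)\in K$. No other lifted horizontal core separates $x$ from the core of $A$. By (2), $t_{\rm h}t_{\rm v}(y)\in K$ as well. This covers both possibilities for $\varphi$.

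*The point $t_c(y)$ lies to the right of $K$.* The lift $\tilde c$ crosses $\sigma$ once, so it separates $x$ from $y$. Travelling west along $\sigma$ and turning right means following $\tilde c$ into $A$. By (2), $t_c(y)\ge g(y)$, where $g$ is the forward translation along $\tilde c$. Now $g(\sigma)$ is a horizontal side crossed by $\tilde c$ after $\sigma$, and the first such side is $\sigma'$. Hence $g(\sigma)$ equals $\sigma'$ or lies beyond it, and $g(y)\in K'$.

We conclude that $\varphi(y)<t_c(y)$, so $t_c^{-1}\varphi(y)<y$. This contradicts the hypothesis and proves the claim.

**Step 3: conclusion.** By Step 2, all crossings of $c$ with horizontal sides have the same direction, and likewise for vertical sides. Each side meets exactly one core $v_k$, in one point. So $c$ crosses that side exactly $|d_k|$ times, in the direction of $\operatorname{sign}(d_k)v_k$. Since $c$ is not null-homotopic, it crosses some side, and $d\neq0$.

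In each square, $c$ enters through two adjacent sides and leaves through the other two. There is only one way to join the entry points to the exit points by disjoint arcs. The multicurve $c(d)$ has the same crossing data, so $c=c(d)$. ∎

## 4. Lagrangian discs give real Schur roots

Choose a Weinstein structure on $S$ whose core is $\Gamma=\bigcup v_k$. Let $\lambda$ be its Liouville form and $Z$ its Liouville field; $\lambda$ vanishes on each $v_k$. Let $X$ be the completed total space of the Weinstein Lefschetz fibration with vanishing cycles $v_1,\dots,v_n$ (see [GP]). The handles cancel leaf by leaf, so $X$ is the standard $\mathbb C^2$.

In the boundary at infinity, a page has a one-sided neighbourhood
$$N=S\times[-2\varepsilon,0],\qquad \alpha=dz+\lambda.$$
The thimbles $\Delta_1,\dots,\Delta_n$ are disjoint Lagrangian discs. We choose the ends of the vanishing paths so that
$$\partial\Delta_k=v_k\times\{z_k\},\qquad -2\varepsilon<z_1<\dots<z_n<-\varepsilon .$$

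Let $c$ be a curve with $[c]\ne0$. On the completion of $S$, choose a closed $1$-form that is translation invariant at infinity and has nonzero integral over $c$. Its symplectic flow changes $\int_c\lambda$ at a constant nonzero rate. We can therefore isotope $c$ until $\lambda|_c=-df$ for a function $f$ on $c$. The negative Liouville flow brings $c$ back into $S$ and makes the oscillation of $f$ arbitrarily small. After adding a constant to $f$, its graph is a Legendrian knot
$$\Lambda_c\subset S\times(-2\varepsilon,-\varepsilon).$$
This is the *Legendrian realization* in Theorem A. It lies on a slightly deformed page, the graph of an extension of $f$, so (T3) applies to it. The arguments below work for any choices made in this construction.

Let $\mathcal W$ be the partially wrapped Fukaya category of $X$ with stop $\Gamma\times\{0\}$, with $\mathbb Z$-grading and complex coefficients. We use the following results of Ganatra, Pardon and Shende.

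**(F1)** The cohomological morphism space $\operatorname{Hom}^*(L,L')$ is the direct limit of $HF^*(L_t,L')$ along any positive isotopy $L_t$ of $L$ whose boundary avoids the stop and eventually leaves every compact subset of its complement [GPS2, §2].

**(F2)** The continuation maps are isomorphisms as long as $\partial L_t$ stays disjoint from $\partial L'$. For a small positive push-off $L^+$ of a disc $L$, we have $HF^*(L^+,L)=\mathbb C$, in degree $0$ [GPS1, §3].

**(F3)** The thimbles generate $\mathcal W$ [GPS2, Corollary 1.17].

**Proposition 3.** *If $\Lambda_c$ bounds a Lagrangian disc $D$, then $[c]$ is a real Schur root up to sign.*

*Proof.* A disc is exact, gradable and spin. So $D$, with a cylindrical end attached, is an object of $\mathcal W$.

**Step 1: wrapping.** Let $L,L'$ be among $D,\Delta_1,\dots,\Delta_n$. First move $\partial L$ by the Reeb flow $\partial_z$ for time $\varepsilon$, and call the resulting Lagrangian $L^\varepsilon$. Its boundary lies in $\{-\varepsilon<z<0\}$, entirely above $\partial L'$.

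Then follow the contact vector field $-Z-z\partial_z$. Its contact Hamiltonian is $-z>0$. Its flow increases $z$ and carries $\partial L^\varepsilon$ into arbitrarily small neighbourhoods of the stop. By (F1) and (F2),
$$\operatorname{Hom}^*(L,L')=HF^*(L^\varepsilon,L'). \tag{3}$$

The boundary of $L$ projects injectively to $S$, so it is disjoint from all its positive $z$-translates. Hence (F2) gives
$$\operatorname{Hom}^*(L,L)=\mathbb C. \tag{4}$$

**Step 2: the category.** Let $k\ne l$. Since $\Delta_k$ and $\Delta_l$ are disjoint, the Floer complex of $(\Delta_k^\varepsilon,\Delta_l)$ has one generator for each Reeb chord in $N$ from $\partial\Delta_k$ to $\partial\Delta_l$. There is exactly one chord if $k<l$ and $v_k$ meets $v_l$, that is, if $k\to l$ is an arrow of $Q$. Otherwise there is none. Since $T$ is a tree, we can shift the gradings of the thimbles so that all these generators have degree $1$.

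No two arrows of $Q$ are composable. A strictly unital minimal model of the $A_\infty$-category of thimbles therefore has no operations except multiplication by units. The same description applies to the simple representations $\Sigma_k$, which generate $D^b(\operatorname{rep}Q)$. By (F3), the triangulated envelope of $\mathcal W$ is equivalent to $D^b(\operatorname{rep}Q)$, with $\Delta_k\mapsto\Sigma_k$.

Since $\operatorname{rep}Q$ is hereditary, every object of its derived category is a direct sum of shifted representations. By (4), $D$ corresponds to a shift of an exceptional representation $M$.

**Step 3: the homology class.** The gradings orient our Lagrangians. Up to a universal sign, the Euler characteristic of (3) is the intersection number of $L^\varepsilon$ and $L'$ in $B^4$, which is the linking number of their boundaries. Thus
$$\chi(L,L')=E([\partial L],[\partial L']),$$
where the sign is fixed by the case $L=L'=\Delta_1$.

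For each arrow $i\to j$ we have $\chi(\Delta_i,\Delta_j)=-1=E(e_i,e_j)$. So the signs in $[\partial\Delta_k]=\pm e_k$ are all equal. Computing $\chi(D,\Delta_k)$ in $D^b(\operatorname{rep}Q)$ now gives
$$E([c],e_k)=\pm E(\dim M,e_k)$$
for all $k$, with a sign independent of $k$. Since $E$ is nondegenerate, $[c]=\pm\dim M$. ∎

## 5. Proofs of Theorems A and B

Hurwitz moves can bring any term of a factorization to the front without changing it. This proves **(b)⇒(c)**, and shows that every term of every positive factorization of $\varphi$ satisfies (c). By (T1) and Proposition 2, all such terms are homologically nontrivial.

**(c)⇒(d).** Write $\varphi=t_ct_{w_2}\cdots t_{w_m}$. The $w_k$ are homologically nontrivial, so (T2) gives a Stein filling of $(S,t_c^{-1}\varphi)$.

**(d)⇔(e).** If (d) holds, then $[c]\neq0$ by (T1) and Proposition 2. The equivalence now follows from (T3).

**(e)⇒(a).** By Proposition 3, we can orient $c$ so that $d=[c]$ is a real Schur root. By (d) and (T1), the map $t_c^{-1}\varphi$ is right-veering. Proposition 2 gives $c=c(d)$.

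**Proof of Theorem B.** Let $(w_1,\dots,w_m)$ be a positive factorization of $\varphi$. By the implications already proved, every $w_k$ is the curve of a real Schur root. By (T2), the total space of the associated Lefschetz fibration is $B^4$. Its Euler characteristic is $1-n+m$, so $m=n$.

The thimbles are disjoint discs in $B^4$, so $\operatorname{lk}(w_l^+,w_k)=0$ for $l>k$. Hence $([w_1],\dots,[w_n])$ is triangular, and Lemma 1 gives $s_{[w_1]}\cdots s_{[w_n]}=\gamma$. The map in Theorem B is therefore well defined.

For consecutive terms $w,w'$ we have $E([w'],[w])=0$. By (1),
$$[t_w(w')]=s_{[w]}[w'],$$
so the map commutes with Hurwitz moves. It is injective, because a reflection determines its root up to sign and the root determines the curve. Its target is a single Hurwitz orbit by (T4). Hence it is bijective, and its source is a single orbit. ∎

**(a)⇒(b).** Let $d$ be a real Schur root. By (T4) and Theorem B, some vanishing cycle $w$ has $[w]=\pm d$. Proposition 2 gives $w=c(d)$. In particular $c(d)$ is connected. This completes the proof of Theorem A. ∎

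Theorem B also determines all positive divisors of $\varphi$. Write $\psi\preceq\psi'$ if $\psi^{-1}\psi'$ is a possibly empty product of positive twists. The *noncrossing partition poset* of $(W,\gamma)$ consists of the products of initial segments of factorizations of $\gamma$ into $n$ reflections, ordered by extension of segments.

**Corollary 4.** *The interval $\{\psi:1\preceq\psi\preceq\varphi\}$ in the mapping class group is isomorphic to the noncrossing partition poset of $(W,\gamma)$.*

*Proof.* Let $w,w'$ be positive factorizations of $\varphi$. Their initial segments of lengths $r,r'$ have the same product of twists exactly when
$$(w'_1,\dots,w'_{r'},w_{r+1},\dots,w_n)$$
is a positive factorization of $\varphi$. By Theorems A and B, this holds exactly when $r=r'$ and the two segments have the same product of reflections. Equality of the products of reflections already forces $r=r'$, by the minimality in (T4). This gives a bijection. On both sides, two elements are comparable exactly when they come from initial segments of one factorization. ∎

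## 6. Proof of Theorem C

Let $c$ be a Hopf band. Then $E([c],[c])=1$, so $[c]\ne0$, and $\Lambda_c$ is a Legendrian unknot with Thurston–Bennequin number $-1$. By [EF] it is the standard Legendrian unknot, which bounds a Lagrangian disc. Theorem A gives the first assertion.

The monodromy takes Hopf bands to Hopf bands, since flowing once around the open book is an isotopy of framed knots. Hopf bands in a subsurface $S_{T'}$ are also Hopf bands in $S$.

**Parts 1 and 2.** We use the standard classification of representations of Dynkin and affine quivers [DR, Ha]. The Auslander–Reiten translation $\tau$ of $D^b(\operatorname{rep}Q)$ acts on dimension vectors by $\gamma$. Since $\varphi_*=-\gamma$, Theorem A identifies monodromy orbits of vanishing cycles with $\tau$-orbits of exceptional objects up to shift.

Up to shift, every preprojective or preinjective indecomposable lies in the $\tau$-orbit of an indecomposable projective $P_k$. We have $P_j=\Sigma_j$ for $j\in J$, and $\tau P_i=\Sigma_i[-1]$ for $i\in I$. The corresponding curves are therefore of the form $\varphi^m(v_k)$, and they are Hopf bands. In the Dynkin case this accounts for all real Schur roots. In the affine case it accounts for exactly $n$ orbits, each infinite.

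For affine $Q$, the remaining exceptional representations lie in tubes of ranks $r_1,\dots,r_p>1$, where $\sum_a(r_a-1)=n-2$. In a tube of rank $r$ they are the indecomposables of regular length less than $r$, and they form $r-1$ orbits. The total number of orbits is thus $n+(n-2)=2n-2$.

It remains to show that these regular representations give Hopf bands. The dimension vectors of the $r$ regular simple objects of a tube sum to the minimal imaginary root $\delta$. Choose a leaf $k$ with $\delta_k=1$; then $T'=T\setminus k$ is Dynkin. Exactly one regular simple object of the tube is nonzero at $k$.

The translation $\tau$ permutes the regular simple objects cyclically. So an indecomposable of regular length less than $r$ has a translate whose regular composition factors omit that object. This translate is an exceptional representation supported on $T'$. Its curve is a Hopf band in $S_{T'}$ by the Dynkin case. Hence the whole orbit consists of Hopf bands.

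**Part 3.** Let $A$ be the adjacency matrix of $T$, and let $p$ be a positive eigenvector, with $Ap=\mu p$. Define
$$\xi(d)=\sum_{i\in I}p_id_i,\qquad \eta(d)=\sum_{j\in J}p_jd_j,\qquad F=\xi^2+\eta^2-\mu\xi\eta .$$
The product of the $s_i$ with $i\in I$ sends $(\xi,\eta)$ to $(\mu\eta-\xi,\eta)$, and symmetrically for $J$. Thus $F$ is invariant under $\varphi_*=-\gamma$.

A hyperbolic tree has a proper affine subtree $T'$. Let $\delta$ be its minimal imaginary root, extended by zero. Then $A\delta\ge2\delta$ in every coordinate, with strict inequality at a vertex outside $T'$ and adjacent to it. Evaluated at $\delta$, this gives $\mu\eta\ge2\xi>0$ and $\mu\xi\ge2\eta>0$, where at least one of the two weak inequalities is strict. Therefore
$$2F(\delta)=\xi(2\xi-\mu\eta)+\eta(2\eta-\mu\xi)<0 .$$

By part 2, $S_{T'}$ contains Hopf bands in infinitely many homology classes. These classes are real roots of $T'$, so they have the form $a+m\delta$ with $a$ in a finite set. Since $F(a+m\delta)=m^2F(\delta)+O(|m|)$, the invariant $F$ takes infinitely many values on them. ∎

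## 7. Proof of Theorem D

Let $I=\{1,\dots,5\}$ be the leaves, in their cyclic order, and label the centre $0$. Thus $\varphi=t_1\cdots t_5t_0$. For $P\subset I$, put $m_P=e_0+\sum_{i\in P}e_i$. These vectors are real roots, and
$$E(m_P,m_{P'})=1-|P\setminus P'|. \tag{5}$$

**Part 1.** Put $u_0=t_3t_4t_5(v_0)$, and $u_j=t_{u_0}(v_j)$ for $j=3,4,5$. Hurwitz moves give
$$\varphi=\psi\,t_{u_0},\qquad \psi=t_1t_2t_{u_3}t_{u_4}t_{u_5}.$$

The configuration $(u_0,v_1,\dots,v_5)$ is the image of $(v_0,v_1,\dots,v_5)$ under $t_3t_4t_5$. The annulus around $u_0$ therefore contains two spanning arcs, properly embedded in $S$ and slanting in opposite directions, that cross $v_3,v_4,v_5$ once each and miss $v_1,v_2$. For one of them, call it $\beta$, the arc $t_{u_0}^{-1}(\beta)$ goes the other way around the annulus and misses $v_3,v_4,v_5$.

Thus $\beta$ meets $u_0$ once and misses $v_1,v_2,u_3,u_4,u_5$. Cutting along $\beta$ deplumbs $u_0$ and leaves a fibre surface $S'\subset S$ with monodromy $\psi$. Consequently $c=\psi^{-2}(v_1)$ is a Hopf band.

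We compute its class. By (1), $[u_j]=-f_j$, where $f_j=m_{\{3,4,5\}\setminus\{j\}}$. Put $f=f_3+f_4+f_5=(3;0,0,2,2,2)$. For $i=1,2$ we have
$$s_1s_2:\quad e_i\mapsto-e_i,\quad f\mapsto f+3e_1+3e_2,$$
$$s_{f_3}s_{f_4}s_{f_5}:\quad e_i\mapsto e_i+f,\quad f\mapsto-f .$$
By Lemma 1,
$$[c]=(s_{f_3}s_{f_4}s_{f_5}s_1s_2)^2e_1=-(2e_1+3e_2+4f)=-(12;2,3,8,8,8).$$
Theorem C gives $c=c(12;2,3,8,8,8)$.

The reflection $s_0$ fixes the leaf coordinates, and $s_1\cdots s_5$ replaces each $d_i$ by $d_0-d_i$. So the monodromy preserves $|d_i-d_j|$ for any two leaves $i,j$.

A proper subtree omits some leaf $k$. The class $d$ of a Hopf band in its surface satisfies
$$1=E(d,d)=\sum_{i\in I\setminus\{k\}}(d_i-d_0/2)^2 .$$
Hence these four integers $d_i$ differ pairwise by at most $1$. No four of the numbers $2,3,8,8,8$ have this property. This proves part 1.

**Part 2.** Put $a=m_{1234}$ and $b=m_5$. By (5), the sequence
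$$(a,\ b,\ m_{15},\ m_{25},\ m_{35},\ m_{45})$$
is triangular, and $E(a,b)=-3$. By Lemma 1 and Theorem B, its curves form a positive factorization of $\varphi$. Up to signs, two Hurwitz moves replace $(a,b)$ by
$$d=8a+3b=(11;8,8,8,8,3),\qquad d'=3a+b=(4;3,3,3,3,1).$$
In particular $d$ is a real Schur root.

Let $V$ be the total space of the Lefschetz fibration defined by the five curves other than $c(d)$. By (T3), $\partial V$ is the $0$-surgery on $c(d)$. Since $V$ has only handles of index at most $2$, the map $\pi_1(\partial V)\to\pi_1(V)$ is onto. If $c(d)$ were unknotted, $\pi_1(V)$ would therefore be cyclic.

Choose a base point on $v_0$ just before the first square. Then $\pi_1(S)$ is free on the loop $x$ around $v_0$ and the loops $y_i$ around the leaves, joined to the base point along $v_0$. The curve $c(m_{i5})$ represents $y_iy_5x$.

To read off $c(d')$, number its four strands along $v_0$ by $0,1,2,3$ from west to east. At leaf $i$, strand $r$ moves to position $r+d'_i$ modulo $4$, and it passes around the leaf exactly when $r+d_i'\ge4$. So $c(d')$ represents
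$$(y_2y_3y_4x)(y_1y_3y_4x)(y_1y_2y_4x)(y_1y_2y_3y_5x).$$

The group $\pi_1(V)$ is the quotient of $\pi_1(S)$ by these five words. The first four identify $y_1,\dots,y_4$ with $y=(y_5x)^{-1}$. The last becomes $(y^3x)^3y^2$. With $u=y^3x$ we obtain
$$\pi_1(V)=\langle u,y\mid u^3y^2\rangle .$$
This is the trefoil group, which is not cyclic. Hence $c(d)$ is knotted. ∎
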